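\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\Ham}{\mathcal{H}}

\title{A short proof of the uniform continuity of the mean index\\
in Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Wu proved that the upper and lower mean indices of a bounded linear
Hamiltonian system are uniformly continuous functions of its coefficient
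matrix. We prove this by multiplying the fundamental solution by one explicit
loop, which raises the coefficient matrix by a definite amount and the index by
a known amount. The proof uses neither almost additivity of the index nor any
continuity result for an index or a rotation function. It gives a modulus of
continuity which is asymptotically sharp, constant included. From the same
estimate we recover the results of Hu and Wu on quasi-periodic orbits and on
the Fredholm property.
\end{abstract}

\section{Introduction}

Our subject is the linear Hamiltonian system
\begin{equation}\label{eq:system}
\dot z=JB(t)z,\qquad t\in\R,\qquad
J=\begin{bmatrix}0&-I\\ I&0\end{bmatrix},
\end{equation}
in $\R^{2d}$. We write $|\cdot|$ for the Euclidean operator norm, put
$\|B\|=\sup_t|B(t)|$, fix $K>0$, and take $B$ in
\[
E_K=\{B\in C^0(\R,\Sym(2d,\R)) : \|B\|\le K\}.
\]
The fundamental solution $\gamma_B$ of \eqref{eq:system}, with
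$\gamma_B(0)=I$, is a path in the symplectic group $\Sp(2d)$. Its restriction
to $[0,l]$ has a Maslov-type index $i_1(\gamma_B,[0,l])$; see \cite{Lon02} and
Section~\ref{sec:app}.

For periodic $B$ the quotient $i_1(\gamma_B,[0,l])/l$ converges as
$l\to+\infty$. Ekeland \cite{Eke90} studied this limit along non-periodic orbits
of convex Hamiltonian systems, where it exists almost everywhere. To treat every
$B\in E_K$, Hu and Wu \cite{HW20} introduced four numbers.

\begin{defn}
The upper and lower mean indices of $B$ are
\begin{align*}
\mI_U(B)&=\varlimsup_{l\to+\infty}\frac{i_1(\gamma_B,[0,l])}{l},&
\mI_L(B)&=\varliminf_{l\to+\infty}\frac{i_1(\gamma_B,[0,l])}{l},\\
\mI^-_U(B)&=\varlimsup_{l\to+\infty}\frac{i_1(\gamma_B(-\,\cdot),[0,l])}{-l},&
\mI^-_L(B)&=\varliminf_{l\to+\infty}\frac{i_1(\gamma_B(-\,\cdot),[0,l])}{-l}.
\end{align*}
The mean index sets are $\mI(B)=[\mI_L(B),\mI_U(B)]$ and
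$\mI^-(B)=[\mI^-_L(B),\mI^-_U(B)]$. A set with one element is identified with
that element.
\end{defn}

The main theorem of \cite{HW20} is the first assertion below. We prove it in
the explicit form given by the second.

\begin{thm}\label{thm:main}
Each $F\in\{\mI_U,\mI_L,\mI^-_U,\mI^-_L\}$ is uniformly continuous on $E_K$.
In fact, for all $T>0$ and $B_1,B_2\in E_K$,
\[
\|B_1-B_2\|<\delta_T:=\frac{\pi}{T}e^{-KT}
\quad\Longrightarrow\quad |F(B_1)-F(B_2)|\le\frac dT .
\]
\end{thm}

Thus the modulus of continuity is at most $(1+o(1))\,dK/\log(1/\delta)$ as
$\delta\to0$. Example~\ref{ex:sharp} shows that the constant $dK$ cannot be
lowered.

The proof in \cite{HW20} starts from the bounds on the H\"ormander index of
Zhou, Wu and Zhu \cite{ZWZ18}. These make the index additive over time
intervals up to a bounded error, and lead to a formula for $\mI_U$ as a double
limit of dyadic averages of periodic mean indices. The uniform continuity of the
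periodic mean index is then deduced from the Bott-type integral formula and
perturbation of eigenvalues. Ruelle's earlier continuity argument for rotation
numbers of invariant measures \cite{Rue85} (see also \cite{AF08}) is shorter,
and can be adapted to this problem. It needs the same two kinds of input:
almost additivity, with an error that is uniform over the noncompact group
$\Sp(2d)$, and a continuity statement in finite time.

We need neither input. The loop $e^{\pi tJ/T}$ contributes $d/T$ to the index
per unit time. After each time $T$ it passes through $\pm I$, so it may be
conjugated by a different matrix on each interval of length $T$ and still be
continuous. For a suitable choice of these matrices, multiplying $\gamma_B$ by
the loop raises $B$ by at least $\delta_TI$ at all times. Monotonicity of the
index then finishes the proof.

Several ideas behind this argument are known. Monotonicity and the rule for
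multiplying by a loop are classical. Comparison with powers of a positive path
is the idea of the relative growth of Eliashberg and Polterovich \cite{EP00},
studied for $\Sp(2d)$ by Ben Simon \cite{BS06}. A logarithmic modulus was found
by Craig and Simon \cite{CS83} for the integrated density of states. Closest to
our estimate are two later proofs of such bounds, both based on Gronwall-type
estimates over times of order $\log(1/\delta)$. Bourgain and Klein \cite{BK13}
count dimensions in spectral subspaces of a Schr\"odinger operator, and
Gorodetski and Kleptsyn \cite{GK24} estimate the time a perturbed circle cocycle
needs to gain a turn. Our contribution is the loop \eqref{eq:loop}, which gives
the estimate directly for $i_1$ in every dimension.

For completeness we also derive the other results announced in the introduction
of \cite{HW20}. For a bounded orbit $x$ of $\dot x=J\Ham'(x)$, where
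$\Ham\in C^2(\R^{2d},\R)$, let $\mI(x)$ and $\mI^-(x)$ be the mean index sets of
$B(t)=\Ham''(x(t))$. The orbit is quasi-periodic if $x(t)=D(p+tq)$, where $D$ is
a homeomorphism from $\T^m$ onto $\Lambda(x)=\overline{x(\R)}$ and the entries
of $q\in\R^m$ are rationally independent.

\begin{thm}\label{thm:qp}
If $x$ is quasi-periodic, there is a number $\rho$ such that
$\mI(y)=\mI^-(y)=\rho$ for every orbit $y$ in $\Lambda(x)$.
\end{thm}

\begin{cor}\label{cor:limit}
Let $x$ be a bounded orbit and $\tilde x$ a quasi-periodic one. If the
$\omega$-limit set of $x$ is $\Lambda(\tilde x)$, then $\mI(x)=\mI(\tilde x)$.
If its $\alpha$-limit set is $\Lambda(\tilde x)$, then $\mI^-(x)=\mI(\tilde x)$.
\end{cor}

The last result belongs to the line of work of Johnson and Moser \cite{JM82} and
Johnson and Nerurkar \cite{JN94}, in which a spectral gap is recognized by the
constancy of a rotation number. It concerns
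\[
\mathcal A=-J\frac{d}{dt}-B:\ W^{1,2}(\R,\R^{2d})\to L^2(\R,\R^{2d}).
\]

\begin{thm}\label{thm:fred}
Let $B,\tilde B\in E_K$, with $\tilde B$ periodic and $|B(t)-\tilde B(t)|\to0$
as $t\to\pm\infty$. Then $\mathcal A$ is Fredholm exactly when
$\mI(B+\lambda I)$ and $\mI^-(B+\lambda I)$ are constant for $\lambda$ near $0$.
\end{thm}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Quasi-periodic orbits are treated in Section~\ref{sec:qp}, and the Fredholm
property and the example in Section~\ref{sec:fred}. The appendix fixes the index
conventions and proves a lemma needed only from Section~\ref{sec:qp} on.

\section{Continuity of the lower and upper index}\label{sec:main}

For a continuous path $\gamma:[a,b]\to\Sp(2d)$, let $\iota(\gamma)$ be its
intersection number with the hypersurface $\det(M-I)=0$, with the end point
convention of Section~\ref{sec:app}. If $\gamma(a)=I$, then
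$\iota(\gamma)=i_1(\gamma)+d$. A piecewise $C^1$ path is \emph{positive} if
$-\gamma^\top J\dot\gamma>0$ on each closed piece. For instance $e^{tJ}$ is
positive, and positivity is preserved under multiplication on either side by a
constant symplectic matrix. We take two basic facts from index theory.
\begin{itemize}
\item[\bf(M1)] $\iota$ is additive under concatenation and invariant under
homotopies with fixed end points. In particular, reversing a path changes the
sign of $\iota$.
\item[\bf(M2)] If $\gamma$ is positive, then
$\iota(\gamma)=\sum_{a\le t<b}\dim\ker(\gamma(t)-I)$.
\end{itemize}
For a piecewise continuous symmetric $B$, put
\[
f(B,l)=\iota\bigl(\gamma_B|_{[0,l]}\bigr).
\]
Then $\mI_U(B)$ and $\mI_L(B)$ are the upper and lower limits of $f(B,l)/l$.
The first lemma is the usual monotonicity of the index, with its usual proof.

\begin{lem}\label{lem:mono}
Let $B_0\le B_1$ be piecewise continuous on $[0,l]$, with $B_1-B_0$ positive
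definite on some subinterval. Let $\gamma_s$ be the fundamental solution for
$B_0+s(B_1-B_0)$. Then
\[
f(B_1,l)-f(B_0,l)=\sum_{0\le s<1}\dim\ker(\gamma_s(l)-I)\ge0 .
\]
\end{lem}

\begin{proof}
Since $\gamma_s(0)=I$ for all $s$, (M1) shows that the left side is the index of
the path $s\mapsto\gamma_s(l)$, $0\le s\le1$. The differential equation gives
$\partial_t(-\gamma_s^\top J\partial_s\gamma_s)=\gamma_s^\top(B_1-B_0)\gamma_s$.
Integrating over $[0,l]$, we see that this path is positive, and (M2) applies.
\end{proof}

Comparing $B$ with $\pm2KI$, and using (M1) and (M2) for $e^{\pm2KtJ}$, we get
\begin{equation}\label{eq:apriori}
|f(B,l)|\le2d\lceil Kl/\pi\rceil\qquad(B\in E_K).
\end{equation}
So the mean indices are finite. The next lemma is the main step.

\begin{lem}\label{lem:key}
Let $l,T>0$ and $B_1,B_2\in E_K$. If $|B_1(t)-B_2(t)|<\delta_T$ on $[0,l]$, then
\[
|f(B_1,l)-f(B_2,l)|\le2d\Bigl\lceil\frac{l}{2T}\Bigr\rceil .
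\]
\end{lem}

\begin{proof}
Write $\gamma=\gamma_{B_1}$ and $N=\lceil l/(2T)\rceil$. Cut $[0,l]$ into $2N$
intervals of equal length $\tau\le T$. On the interval with midpoint $c$, set
\begin{equation}\label{eq:loop}
L(t)=\gamma(c)^{-1}e^{\pi tJ/\tau}\gamma(c).
\end{equation}
At a division point $k\tau$ this equals $(-1)^kI$, whatever $c$ is. Hence $L$ is
a continuous positive loop with $L(0)=L(l)=I$. We compute the index and the
coefficient matrix of the product $\gamma L$.

\emph{The index.} In $[0,l)$, the matrix $L(t)-I$ is singular only at
$t=0,2\tau,\dots,2(N-1)\tau$, where it vanishes. So $\iota(L)=2dN$ by (M2).
Consider the map $(s,t)\mapsto\gamma(s)L(t)$ on $[0,l]^2$. It equals $\gamma L$
on the diagonal, $L$ on the side $s=0$, and $\gamma$ on the side $t=l$. By (M1),
\[
\iota(\gamma L)=f(B_1,l)+2dN .
\]

\emph{The coefficient matrix.} On the interval with midpoint $c$ we have
$\gamma L=\Phi\,e^{\pi tJ/\tau}\gamma(c)$, where $\Phi(t)=\gamma(t)\gamma(c)^{-1}$.
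Since $\dot\Phi=JB_1\Phi$ and $\Phi J\Phi^{-1}=J(\Phi\Phi^\top)^{-1}$, the path
$\gamma L$ is the fundamental solution for the piecewise continuous matrix
\[
\widehat B=B_1+\frac{\pi}{\tau}(\Phi\Phi^\top)^{-1}.
\]
As $\Phi(c)=I$, Gronwall's inequality gives
$|\Phi(t)|\le e^{K|t-c|}\le e^{KT/2}$. Therefore
$\widehat B\ge B_1+\delta_TI>B_2$ on $[0,l]$.

Lemma~\ref{lem:mono} now gives $f(B_2,l)\le f(\widehat B,l)=f(B_1,l)+2dN$.
Exchanging $B_1$ and $B_2$ gives the other inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
For $\mI_U$ and $\mI_L$, divide the inequality of Lemma~\ref{lem:key} by $l$ and
let $l\to+\infty$. The path $\gamma_B(-t)$ is the fundamental solution for
$\check B(t)=-B(-t)$, so $\mI^-_U(B)=-\mI_L(\check B)$ and
$\mI^-_L(B)=-\mI_U(\check B)$. Since $B\mapsto\check B$ is an isometry of $E_K$,
the other two cases follow.
\end{proof}

\section{The mean index of quasi-periodic systems}\label{sec:qp}

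To show that limits exist we do use almost additivity. Let $B^s(t)=B(s+t)$. Then
$\gamma_B(s+t)=\gamma_{B^s}(t)\gamma_B(s)$, so (M1) and Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:add}
|f(B,s+l)-f(B,s)-f(B^s,l)|\le6d\qquad(s,l\ge0).
\end{equation}

Let $S:\T^m\to\Sym(2d,\R)$ be continuous with $|S|\le K$, and let $q\in\R^m$ have
rationally independent entries. Put $B_p(t)=S(p+tq)$ and $f(p,l)=f(B_p,l)$. With
Lemma~\ref{lem:key} at hand we can follow Bohr's argument for the mean value of an
almost periodic function, and no ergodic theorem is needed.

\begin{thm}\label{thm:linear}
There is a number $\rho$ such that $f(p,l)/l\to\rho$ as $l\to+\infty$, uniformly
in $p\in\T^m$. Moreover $\mI(B_p)=\mI^-(B_p)=\rho$ for all $p$.
\end{thm}

\begin{proof}
Put
\[
u(l)=\max_pf(p,l)+6d,\qquad v(l)=\min_pf(p,l)-6d .
\]
By \eqref{eq:add}, $u$ and $-v$ are subadditive, and by \eqref{eq:apriori} they
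are $O(1+l)$. By Fekete's lemma, $u(l)/l$ and $v(l)/l$ have finite limits
$\rho\ge\rho'$.

Fix $T>0$. The half-line $\{sq:s\ge0\}$ is dense in the compact group $\T^m$,
and $S$ is uniformly continuous. So there is $R>0$ with the following property:
for any $p,p'$, some $s\in[0,R]$ satisfies $\|B_{p+sq}-B_{p'}\|<\delta_T$. For this
$s$, Lemma~\ref{lem:key} gives
\[
|f(p',l)-f(p+sq,l)|\le dl/T+2d .
\]
Next apply \eqref{eq:add} to $f(p,s+l)$ twice, cutting once at $s$ and once at
$l$. With \eqref{eq:apriori} this yields
\[
|f(p+sq,l)-f(p,l)|\le12d+4d\lceil KR/\pi\rceil .
\]
Hence $u(l)-v(l)\le dl/T+O(1)$, and $\rho-\rho'\le d/T$. As $T$ is arbitrary,
$\rho=\rho'$, which is the uniform convergence.

Finally, the reverse of the path $t\mapsto\gamma_{B_p}(-t)$ on $[0,l]$ is
$t\mapsto\gamma_{B_p}(t-l)=\gamma_{B_{p-lq}}(t)\gamma_{B_p}(-l)$. By
Lemma~\ref{lem:shift}, $|f(\check B_p,l)+f(p-lq,l)|\le6d$. The uniform
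convergence then gives $\mI^-(B_p)=\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:qp}]
The curve $t\mapsto D(p+tq)$ is an orbit for a dense set of $p$, hence for all
$p$ by continuity. These are all the orbits in $\Lambda(x)$. Apply
Theorem~\ref{thm:linear} to $S=\Ham''\circ D$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:limit}]
Suppose that $\Lambda(\tilde x)$ is the $\omega$-limit set of $x$. Let $K$ bound
$|\Ham''|$ on the compact invariant set $\overline{x(\R)}$, and let
$B(t)=\Ham''(x(t))$. Let $B_p,u,v,\rho$ be the objects attached above to
$\tilde x$.

Fix $T>0$. The distance from $x(s)$ to $\Lambda(\tilde x)$ tends to $0$, and
$\Ham''$ composed with the flow is uniformly continuous on
$[0,T]\times\overline{x(\R)}$. So there is $s_0\ge0$ such that each $s\ge s_0$
admits a $p$ with $|B^s(t)-B_p(t)|<\delta_T$ on $[0,T]$. Lemma~\ref{lem:key} with
$l=T$ gives $|f(B^s,T)-f(p,T)|\le2d$. By \eqref{eq:add},
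\[
v(T)-2d\le f(B,s+T)-f(B,s)\le u(T)+2d\qquad(s\ge s_0).
\]
Write a large $l$ as $s+nT$ with $s_0\le s<s_0+T$, and add $n$ of these
inequalities. Since $f(B,s)$ stays bounded,
\[
\frac{v(T)-2d}{T}\le\mI_L(B)\le\mI_U(B)\le\frac{u(T)+2d}{T}.
\]
Both ends tend to $\rho$ as $T\to\infty$. For the $\alpha$-limit set, apply this
to the orbits $x(-t)$ and $\tilde x(-t)$ of $-\Ham$. It gives
$\mI^-(x)=\mI^-(\tilde x)$, which equals $\mI(\tilde x)$.
\end{proof}

\section{Mean index and essential spectrum}\label{sec:fred}

Let $B$ be $T$-periodic, and put $M_\mu=\gamma_{B+\mu I}(T)$ for $\mu\in\R$. By
Theorem~\ref{thm:linear} with $m=1$, both $\mI(B+\mu I)$ and $\mI^-(B+\mu I)$ equal
one number $\rho(\mu)$. The following lemma is classical Floquet theory.

\begin{lem}\label{lem:periodic}
For periodic $B$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mathcal A$ is Fredholm;
\item[(b)] $M_0$ has no eigenvalue on the unit circle;
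\item[(c)] $\rho$ is constant near $0$.
\end{itemize}
\end{lem}

\begin{proof}
We complexify all spaces. Write $\gamma_B(t)=P(t)e^{tQ}$ with $P$ of period $T$,
so that $M_0=e^{TQ}$. Multiplication by $P$ conjugates $J\mathcal A=d/dt-JB$ to
$d/dt-Q$, which the Fourier transform turns into multiplication by $i\xi-Q$. If
$Q$ has no eigenvalue in $i\R$, this operator is invertible. Otherwise it is
injective but not bounded below, so its range is not closed. Thus (a) and (b) are
equivalent.

For $\mu_1<\mu_2$, Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:count}
\rho(\mu_2)-\rho(\mu_1)=\lim_{n\to\infty}\frac1{nT}
\sum_{\mu_1\le\mu<\mu_2}\ \sum_{\zeta^n=1}\dim_\C\ker(M_\mu-\zeta I).
\end{equation}
If (b) holds, all terms vanish for $\mu_1,\mu_2$ near $0$, and (c) follows.

Suppose instead that $M_0$ has an eigenvalue $e^{i\theta_0}$ with $\theta_0\in\R$.
For real $\theta$, the operator
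\[
A_\theta=-J\frac{d}{dt}-B-\frac{i\theta}{T}J
\]
on $T$-periodic functions is self-adjoint with compact resolvent. The substitution
$z=e^{i\theta t/T}y$ shows that $\mu$ is an eigenvalue of $A_\theta$ exactly when
$e^{i\theta}$ is an eigenvalue of $M_\mu$. A unit vector $y\in\ker A_{\theta_0}$
satisfies $\|A_\theta y\|_{L^2}=|\theta-\theta_0|/T$. Hence $A_\theta$ has an
eigenvalue in $(-\lambda,\lambda)$ whenever $|\theta-\theta_0|<\lambda T$. For
$0<\lambda\le\pi/T$, the corresponding arc contains at least $n\lambda T/\pi-1$ of
the $n$-th roots of unity. By \eqref{eq:count},
$\rho(\lambda)-\rho(-\lambda)\ge\lambda/\pi$, and (c) fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fred}]
Multiplication by $B-\tilde B$ is compact from $W^{1,2}$ to $L^2$. So replacing $B$
by $\tilde B$ does not affect the Fredholm property.

It does not affect the mean indices either. Given $T'>0$, we have
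$|B^s(t)-\tilde B^s(t)|<\delta_{T'}$ for all $t\ge0$ once $s$ is large. By
\eqref{eq:add}, translation by $s$ preserves $\mI_U$ and $\mI_L$. So
Lemma~\ref{lem:key} shows that their values at $B$ and $\tilde B$ differ by at most
$d/T'$, and hence $\mI(B)=\mI(\tilde B)$. The same argument applies after reversing
time, and after adding $\lambda I$ and enlarging $K$. Now apply
Lemma~\ref{lem:periodic} to $\tilde B$.
\end{proof}

We finish with the sharpness of Theorem~\ref{thm:main}. For the integrated density
of states the logarithmic order is known to be optimal; see the references in
\cite[Section 3]{GK24}. The example below has an exponentially narrow spectral band.
It comes from a familiar mechanism: a Dirac operator has an approximate zero mode
at each well-isolated sign change of its mass \cite{JR76}.

\begin{ex}\label{ex:sharp}
Let $T>3$. Choose a continuous function $\kappa$ with $\kappa(t+T)=-\kappa(t)$,
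such that $0\le\kappa\le K$ on $[0,T]$, $\kappa=0$ on $[0,1]$ and $\kappa=K$ on
$[2,T-1]$. Let $\chi$ be the $T$-periodic function equal to $2\sin^2\pi t$ on $[0,1]$
and to $0$ on $[1,T]$. With $Z=\operatorname{diag}(I,-I)$, put
\[
B_\eta=\eta\chi I-\kappa JZ,\qquad a=\int_0^T\kappa\,dt\ge K(T-3),\qquad
\eta_0=\arcsin\frac1{\cosh a}\le\pi e^{-a}.
\]
The matrices $B_\eta$ are symmetric and $2T$-periodic. Since $\chi\kappa=0$, we have
$B_{\pm\eta_0}\in E_K$ for large $T$, and
\[
\|B_{\eta_0}-B_{-\eta_0}\|=4\eta_0\le4\pi e^{-K(T-3)}.
\]

The monodromy matrix $\gamma_{B_\eta}(2T)=e^{-aZ}e^{\eta J}e^{aZ}e^{\eta J}$ consists of
$d$ copies of a $2\times2$ matrix with determinant $1$ and trace
$2-4\sin^2\eta\,\cosh^2a$. For each integer $j$ with $0<|j|<n/2$, choose
$\eta\in(-\eta_0,\eta_0)$ with $\sin\eta\,\cosh a=\sin(\pi j/n)$. The trace is then
$2\cos(2\pi j/n)\in(-2,2)$, so $\gamma_{B_\eta}(2nT)=I$. There are at least $n-2$
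such values of $\eta$, and Lemma~\ref{lem:mono} gives
\[
f(B_{\eta_0},2nT)-f(B_{-\eta_0},2nT)\ge2d(n-2).
\]
Hence $F(B_{\eta_0})-F(B_{-\eta_0})\ge d/T$ for each of the four mean indices $F$.

Let $w(\delta)$ be the supremum of $|F(B)-F(B')|$ over $B,B'\in E_K$ with
$\|B-B'\|\le\delta$. The example with $T=3+K^{-1}\log(4\pi/\delta)$ bounds $w(\delta)$
from below. For any $\varepsilon\in(0,1)$ and small $\delta$, Theorem~\ref{thm:main}
with $T=(1-\varepsilon)K^{-1}\log(1/\delta)$ bounds it from above. Together they give
\[
\lim_{\delta\to0}w(\delta)\log(1/\delta)=dK .
\]
\end{ex}

\section{Appendix}\label{sec:app}

Co-orient the hypersurface $\Sigma=\{M\in\Sp(2d):\det(M-I)=0\}$ by the curves
$t\mapsto Me^{tJ}$. For a continuous path $\gamma:[a,b]\to\Sp(2d)$, the integer
$\iota(\gamma)$ is the intersection number of $e^{-\varepsilon J}\gamma$ with $\Sigma$ for
small $\varepsilon>0$. It is denoted by $\iota(I,\gamma)$ in \cite{HW20}. It coincides with
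the Maslov index of Cappell, Lee and Miller \cite{CLM94} for the pair formed by the
graphs of $I$ and $\gamma$, and it equals $i_1(\gamma)+d$ when $\gamma(a)=I$
\cite{Lon02,LZ00}.

Property (M1) is part of the axioms for this index in \cite{CLM94}. For (M2), recall
the crossing formula \cite{RS93,LZ00}. Let $\gamma$ be $C^1$, and let $\Gamma_t$ be the
restriction of the quadratic form $-\gamma(t)^\top J\dot\gamma(t)$ to $\ker(\gamma(t)-I)$.
If every $\Gamma_t$ is nondegenerate, then
\[
\iota(\gamma)=m^+(\Gamma_a)+\sum_{a<t<b}\operatorname{sign}\Gamma_t-m^-(\Gamma_b),
\]
where $m^\pm$ count the positive and negative squares. Applied to each piece of a
positive path, this is (M2).

The next lemma is known with the better constant $2d$ \cite{ZWZ18}. We deduce it from
(M1) and (M2), so that Sections~\ref{sec:qp} and~\ref{sec:fred} need no further index
theory.

\begin{lem}\label{lem:shift}
For every continuous $\gamma:[a,b]\to\Sp(2d)$ and $M\in\Sp(2d)$, we have
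$|\iota(\gamma M)-\iota(\gamma)|\le6d$.
\end{lem}

\begin{proof}
Suppose first that $M$ lies on a positive loop $L$ based at $I$, and let $L_0$ be the
initial arc of $L$ ending at $M$. Applying (M1) to $(s,t)\mapsto\gamma(s)L_0(t)$ gives
\[
\iota(\gamma M)-\iota(\gamma)=\iota(\gamma(b)L_0)-\iota(\gamma(a)L_0).
\]
For $A\in\Sp(2d)$, the loops $AL$ and $L$ are freely homotopic because $\Sp(2d)$ is
connected. So they have the same index by (M1), and (M2) gives
$0\le\iota(AL_0)\le\iota(AL)=\iota(L)$. Therefore
\begin{equation}\label{eq:arc}
|\iota(\gamma M)-\iota(\gamma)|\le\iota(L).
\end{equation}

For general $M$, take the polar decomposition $M=P^2U$, where $P$ is positive definite,
$U$ is orthogonal, and both are symplectic. Since $PJP=J$,
\[
M=(PJP^{-1})V,\qquad V=J^{-1}U .
\]
The first factor lies on the positive loop $Pe^{tJ}P^{-1}$, $0\le t\le2\pi$, whose index
is $2d$. The second is unitary when $J$ is identified with multiplication by $i$ on
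$\C^d$. In an orthonormal basis it is
$\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_d})$ with $0<\theta_j\le2\pi$. Let the
angles increase linearly and simultaneously, first from $0$ to $\theta_j$ and then from
$\theta_j$ to $4\pi$. This gives a positive loop through $V$ of index $4d$. Two
applications of \eqref{eq:arc} complete the proof.
\end{proof}

\end{document}
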